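\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{acconj}{Almost-Concordance Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}

\title{Almost-concordance in aspherical 3-manifolds by counting double points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Stees, which associates to every homotopically essential knot in an aspherical 3-manifold a family of homotopic knots that are distinct up to concordance and local knotting. The proof counts certain double points of a homotopy, and uses only covering spaces and intersection numbers. It also shows that every nontrivial free homotopy class in a closed oriented aspherical 3-manifold contains infinitely many almost-concordance classes, as conjectured by Celoria and Friedl-Nagel-Orson-Powell.
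\end{abstract}

\section{Introduction}

In $S^3$, every knot arises from the unknot by \emph{local knotting}, that is, by connected sum with a classical knot. In other closed oriented 3-manifolds $M$, homotopic knots need not be related in this way, even up to concordance. The equivalence relation generated by local knotting and topological concordance in $M\times[0,1]$ is called \emph{almost-concordance}. It preserves free homotopy classes, and we write $\wt{\mathcal C}^M_x$ for the set of almost-concordance classes of knots representing $x\in[S^1,M]$.

\begin{acconj}[\cite{Celoria,FNOP}]
Let $M\neq S^3$. Then $\wt{\mathcal C}^M_x$ is infinite unless $x$ has an embedded dual 2-sphere.
\end{acconj}

A dual sphere forces $\wt{\mathcal C}^M_x$ to be a single point \cite{DNPR,FNOP,Yildiz}. Cases in which the set is known to be infinite include:
\begin{itemize}
\item the trivial class \cite{Schneiderman,Yildiz,FNOP}, and all classes in lens spaces \cite{NOPP};
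\item the fiber of a Seifert fibration \cite{Miller};
\item many torsion classes, and classes subject to various homological conditions \cite{FNOP,Kuzbary}.
\end{itemize}
Stees \cite{Stees25} studied nontrivial classes in aspherical manifolds. He produced a family of knots in each such class, and showed that it is infinite under additional hypotheses on homology, centralizers and orderability.

\subsection{Overview of technique and results}

Let $K\subset M$ be a knot, let $\pi$ be the fundamental group of its exterior, and let $\Gamma=\ker(\pi\to\pi_1(M))$. Write $\Gamma_1=\Gamma$ and $\Gamma_{n+1}=[\Gamma,\Gamma_n]$. For $n\geq2$, the natural maps define a group
\[
\ol C_n=\frac{\im\big(H_3(\Gamma/\Gamma_n)\to H_3(\pi/\Gamma_n)\big)}{\im\big(H_3(\Gamma/\Gamma_{n+1})\to H_3(\pi/\Gamma_n)\big)}.
\]
Our goal is a new proof of the main theorem of \cite{Stees25}.

\begin{theorem}[{\cite[Theorem 5.1]{Stees25}}]\label{thm:family}
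Let $M$ be a closed oriented aspherical 3-manifold, and let $K\subset M$ be a knot whose free homotopy class $x$ is nontrivial. There are knots $K^n_\alpha$, for $n\geq 2$ and $\alpha\in\ol C_n$, with the following properties.
\begin{itemize}
\item All of them represent $x$.
\item For each $n$, the assignment $\alpha\mapsto K^n_\alpha$ is injective, and $K^n_0=K$.
\item The subfamilies for two different values of $n$ have only $K$ in common.
\item No two distinct members of the whole family are almost-concordant.
\end{itemize}
\end{theorem}

The original argument uses the extension of Milnor's invariants developed in \cite{Stees23}, realization theorems of Orr and Cochran, and a satellite construction with Brunnian links. We use a single integer.

\begin{theorem}\label{thm:lambda}
For $M$, $K$ and $x$ as above, there is a function $\lambda:\wt{\mathcal C}^M_x\to\Z$ which vanishes on $K$ and takes every even value. In particular, the Almost-Concordance Conjecture holds for every nontrivial class in every closed oriented aspherical 3-manifold.
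\end{theorem}

Theorem~\ref{thm:family} follows because the groups $\ol C_n$ are countable.

The idea is as follows. A double point of a homotopy of knots determines an element of $\pi_1(M)$, up to the usual ambiguities. We count, with sign, those double points whose element lies in $H\setminus\langle x\rangle$, for a subgroup $H$. The difficulty is that a homotopy from a knot to itself may have nonzero count. Such homotopies are governed by the centralizer $Z$ of $x$. If $Z/\langle x\rangle$ is a torsion group, we take $H=\pi_1(M)$, and a multiple of each self-homotopy deforms to an isotopy. Otherwise we take $H=Z$, and the count is a sum of differences of linking numbers in a covering space, which cancel.

The count is a specialization of Schneiderman's relative self-linking invariant \cite{Schneiderman}, which generalizes invariants of Kirk-Livingston \cite{KL98,KL01}. Schneiderman studies its indeterminacy through Seifert-fibered submanifolds. Stees suggests applying this invariant to the conjecture, and names the indeterminacy as the obstacle \cite[Section 7]{Stees25}. Covering links were applied to almost-concordance in \cite{Miller,FNOP}. Our contribution is the choice of $H$, together with the elementary proof that it removes the indeterminacy (Proposition~\ref{prop:loop}).

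We also compute the indexing groups. This is not needed for the two theorems above.

\begin{theorem}\label{thm:large}
For $M$ and $K$ as above, $\ol C_n$ is infinite for every $n\geq2$. It is free abelian of infinite rank if
\begin{enumerate}[label=(\arabic*)]
\item the class of $K$ in $H_1(M)$ is primitive and has infinite order, and
\item every nontrivial power of $[K]\in\pi_1(M)$ has cyclic centralizer.
\end{enumerate}
\end{theorem}

Thus Theorem~\ref{thm:family} is in fact equivalent to the infinitude of $\wt{\mathcal C}^M_x$. Theorem~\ref{thm:large} also recovers \cite[Theorem 5.2]{Stees25}, without its orderability hypothesis and with infinite rank in place of a finite lower bound.

\subsection{Notation}

Put $I=[0,1]$ and $S^1=\R/\Z$. Throughout, $M$ is closed, connected, oriented and aspherical, and $G=\pi_1(M)$ acts on the left of the universal cover $\wt M$. We also write $x$ for a fixed element of $G$ representing $K$. A \emph{knot} is a smooth embedding $S^1\to M$ in the class $x$. The group $G$ is torsion-free because it has finite cohomological dimension. Its finite-index subgroups have nonzero $H_3$, so $\langle x\rangle$ has infinite index.

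Let $Z$ be the centralizer of $x$, and set
\[
Q=Z/\langle x\rangle,\qquad N=\langle x\rangle\backslash\wt M,\qquad
H=\begin{cases}G&\text{if every element of $Q$ has finite order,}\\ Z&\text{otherwise.}\end{cases}
\]
In both cases $Z\subseteq H$ and $H\neq\langle x\rangle$. The manifold $N$ is homotopy equivalent to a circle. The group $Q$ acts on it freely and properly discontinuously, preserving orientation.

We use the algebraic intersection number $U\cdot V$ of two proper maps of oriented surfaces into $N\times I$. Here at least one surface is compact, and the boundaries have disjoint images in $N\times\partial I$. This number is homological, so it is defined for continuous maps. It is symmetric, additive under stacking, and invariant under proper homotopy rel boundary. It vanishes when the images are disjoint.

\section{Self-linking numbers in aspherical 3-manifolds}\label{sec:count}

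In this section we define the count and record its formal properties. A \emph{singular concordance} from a knot $J_0$ to a knot $J_1$ is a continuous map $A:S^1\times I\to M\times I$ which sends interior to interior and satisfies $A(u,i)=(J_i(u),i)$ for $i=0,1$. Any two knots are joined by one, namely the trace of a homotopy.

Choose a lift $\wt A:\R\times I\to\wt M\times I$ with
\begin{equation}\label{eq:lift}
\wt A(u+1,t)=x\wt A(u,t).
\end{equation}
The other lifts are the maps $g\wt A$ with $g\in G$, and $g\wt A$ satisfies \eqref{eq:lift} exactly when $g\in Z$. The map $\wt A$ descends to a compact annulus $\wh A:S^1\times I\to N\times I$.

Pull back the covering $N\times I\to M\times I$ along $A$. The result is an oriented surface with a proper map to $N\times I$. We call its components the \emph{sheets} of $A$. Each $g\wt A$ covers a sheet $A_g$, and this identifies the sheets with the double cosets $\langle x\rangle g\langle x\rangle$. We have $A_1=\wh A$, and the sheets $A_g$ with $g\in Z$ are the translates $s\wh A$ with $s\in Q$. Different sheets have disjoint boundaries, because $J_0$ and $J_1$ are embeddings.

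\begin{definition}
Set
\[
\lambda(A)=\sum \wh A\cdot A_g\in\Z,
\]
with one term for each double coset $\langle x\rangle g\langle x\rangle\subseteq H\setminus\langle x\rangle$.
\end{definition}

By properness, only finitely many sheets meet $\wh A$, so the sum is finite. Replacing $\wt A$ by $z\wt A$, where $z\in Z$, replaces $A_g$ by $zA_{z^{-1}gz}$. This only permutes the terms, so $\lambda(A)$ is independent of the lift.

\begin{lemma}\label{lem:formal}
The integer $\lambda(A)$ is additive under stacking, is invariant under homotopy rel boundary, and vanishes if $A$ is injective.
\end{lemma}

\begin{proof}
To stack $B$ on $A$, choose $\wt B$ to begin where $\wt A$ ends. The sheet of the stack indexed by $g$ is then $A_g$ followed by $B_g$, which gives additivity. A homotopy of $A$ rel boundary lifts to a proper homotopy of the sheets rel boundary. If $A$ is injective, different sheets are disjoint.
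\end{proof}

\subsection{Invariance under local knotting}

Lemma~\ref{lem:formal} does not require local flatness. Local knots can therefore be handled by the classical coning argument (compare \cite[Section 1.2]{FNOP}).

\begin{lemma}\label{lem:cone}
If $J'$ is concordant to $J$, or is obtained from $J$ by local knotting, then there is an injective singular concordance from $J$ to $J'$.
\end{lemma}

\begin{proof}
It suffices to find a properly embedded annulus joining the oriented knots. Its parametrization can be adjusted at the ends, since orientation-preserving homeomorphisms of $S^1$ are isotopic to the identity. A concordance is such an annulus.

A local knotting replaces an arc $\beta$ of $J$ in a 3-ball $D$ by another arc $\beta'$ with the same endpoints. Outside $D\times I$, take $J\times I$. Inside the 4-ball $D\times I$, take the cone on the circle
\[
(\beta\times0)\cup(\partial\beta\times I)\cup(\beta'\times1)\subset\partial(D\times I).\qedhere
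\]
\end{proof}

\section{Algebraic properties of self-concordances}\label{sec:loop}

The following proposition is the main step. We prove it separately for the two cases in the definition of $H$.

\begin{proposition}\label{prop:loop}
If $A$ is a singular concordance from a knot $J$ to itself, then $\lambda(A)=0$.
\end{proposition}

Both ends of $\wt A$ are lifts of $J$ satisfying \eqref{eq:lift}. Hence $\wt A$ runs from a lift $\wt J$ to $z\wt J$ for some $z\in Z$. Correspondingly, $\wh A$ runs from a knot $\wh J\subset N$ to $z\wh J$, where $z$ also denotes its image in $Q$.

\subsection{The torsion case}

\begin{proof}[Proof of Proposition~\ref{prop:loop} when $Q$ is a torsion group]
We have $z^k=x^m$ for some $k\geq1$ and $m\in\Z$. Let $B$ be the stack of $k$ copies of $A$. It has a lift running from $\wt J$ to $z^k\wt J=x^m\wt J$. So does the injective singular concordance
\[
R(u,t)=(J(u+mt),t).
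\]
Thus $B$ and $R$ agree on the boundary, and their restrictions to the arc $0\times I$ are homotopic rel endpoints. The rest of the annulus is a 2-cell and $\pi_2(M)=0$, so $B$ and $R$ are homotopic rel boundary. Lemma~\ref{lem:formal} gives $k\lambda(A)=\lambda(B)=\lambda(R)=0$.
\end{proof}

\subsection{Linking numbers in the cover $N$}

Consider ordered pairs $(a,b)$ of disjoint loops in $N$, each homotopic to $\wh J$. Given two such pairs $(a,b)$ and $(a',b')$, choose singular annuli $U$ from $a$ to $a'$ and $V$ from $b$ to $b'$ in $N\times I$. Since $H_2(N\times I)=0$, the number $U\cdot V$ does not depend on these choices. It is additive under stacking. Hence there is an integer-valued function $\ell$ on pairs, unique up to an additive constant, such that
\begin{equation}\label{eq:ell}
U\cdot V=\ell(a',b')-\ell(a,b).
\end{equation}
This is an instance of the affine linking numbers of \cite{CR}.

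The function $(a,b)\mapsto\ell(b,a)$ also satisfies \eqref{eq:ell}. So $\ell(a,b)-\ell(b,a)$ is constant, and exchanging $a$ and $b$ shows that the constant is zero. Likewise $(a,b)\mapsto\ell(sa,sb)$ satisfies \eqref{eq:ell} for each $s\in Q$. Therefore
\begin{equation}\label{eq:sym}
\ell(a,b)=\ell(b,a),\qquad \ell(sa,sb)=\ell(a,b)+\varphi(s)
\end{equation}
for a function $\varphi:Q\to\Z$, which is necessarily a homomorphism.

The translates of $\wh J$ are pairwise disjoint. Define $f:Q\to\Z$ by $f(1)=0$ and
\[
f(s)=\ell(\wh J,s\wh J)\quad\text{for }s\neq1.
\]
Below, ``almost all'' means all but finitely many.

\begin{lemma}\label{lem:constant}
The homomorphism $\varphi$ is zero. If $Q$ has an element of infinite order, then there is an integer $c$ such that $f(s)=c$ for almost all $s\in Q$.
\end{lemma}

\begin{proof}
By \eqref{eq:sym},
\begin{equation}\label{eq:inverse}
f(s)=f(s^{-1})+\varphi(s).
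\end{equation}
Fix $q\in Q$ and a homotopy in $N$ from $\wh J$ to $q\wh J$. Its image is compact, so for almost all $s$ its translate by $s$ misses $\wh J$. This translate is a homotopy from $s\wh J$ to $sq\wh J$. Applying \eqref{eq:ell} to $\wh J\times I$ and the trace of the translate, we get
\begin{equation}\label{eq:right}
\text{for each }q\in Q,\qquad f(sq)=f(s)\ \text{ for almost all }s.
\end{equation}

Let $r\in Q$ have infinite order. By \eqref{eq:right}, $f(r^{k+1})=f(r^k)$ for almost all $k\in\Z$, so the numbers $f(r^k)$ are bounded. Then $k\varphi(r)=f(r^k)-f(r^{-k})$ is bounded, and $\varphi(r)=0$. As $\varphi$ also vanishes on elements of finite order, $\varphi=0$.

Now \eqref{eq:inverse} says that $f(s)=f(s^{-1})$, and taking inverses in \eqref{eq:right} gives
\begin{equation}\label{eq:left}
\text{for each }q\in Q,\qquad f(qs)=f(s)\ \text{ for almost all }s.
\end{equation}
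Fix $r$ of infinite order, and let $c$ be the common value of $f(r^k)=f(r^{-k})$ for large $k$. By \eqref{eq:left}, $f$ equals $c$ at almost all points of each coset $q\langle r\rangle$. By \eqref{eq:right} applied to $r$, the function $f$ is constant on almost all of these cosets, and that constant must be $c$. Each of the finitely many remaining cosets contains only finitely many points where $f\neq c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loop} when $Q$ is not a torsion group]
Here $H=Z$, so the sheets being counted are the $s\wh A$ with $1\neq s\in Q$. By \eqref{eq:ell}, \eqref{eq:sym} and $\varphi=0$,
\[
\lambda(A)=\sum_{s\neq1}\wh A\cdot s\wh A
=\sum_{s\neq1}\big(\ell(z\wh J,sz\wh J)-\ell(\wh J,s\wh J)\big)
=\sum_{s\neq1}\big(f(z^{-1}sz)-f(s)\big).
\]
The last sum is zero, because $f-c$ has finite support and conjugation by $z$ permutes $Q\setminus\{1\}$.
\end{proof}

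\section{Construction}\label{sec:construct}

To change the count, we use the familiar finger move ending in a clasp, as in \cite{Miller,Schneiderman,FNOP}.

\begin{lemma}\label{lem:clasp}
For every knot $J$ and each $\varepsilon=\pm1$, there is a singular concordance $A$ from $J$ to some knot with $\lambda(A)=2\varepsilon$.
\end{lemma}

\begin{proof}
Choose a lift $\wt J$ with $\wt J(u+1)=x\wt J(u)$, and choose $g\in H\setminus\langle x\rangle$. A generic path in $\wt M$ from $\wt J$ to $g\wt J$ projects to an embedded arc in $M$ which meets $J$ only in its two endpoints. Push a finger of $J$ along this arc, and pass its tip once through the strand of $J$ at the far end.

The trace $A$ of this homotopy has exactly one double point, which is transverse. Adding a half twist to the finger reverses the direction of its tip, and hence the sign of the double point. So we may take this sign to be $\varepsilon$.

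Let $\wt A$ start at $\wt J$. By the choice of path, the double point has the form $\wt A(y)=g\wt A(y')$. Thus $\wh A$ meets $A_g$ at the image of $y$ and meets $A_{g^{-1}}$ at the image of $y'$. Both intersections have sign $\varepsilon$, and $\wh A$ has no further intersections with other sheets. Both $g$ and $g^{-1}$ lie in $H\setminus\langle x\rangle$, so $\lambda(A)=2\varepsilon$, whether or not the sheets $A_g$ and $A_{g^{-1}}$ coincide.
\end{proof}

\section{Proofs of main results}

Section~\ref{subsec:family} completes the proofs of Theorems~\ref{thm:lambda} and~\ref{thm:family}. Section~\ref{subsec:large} is independent of Sections~\ref{sec:count}--\ref{sec:construct}.

\subsection{Families of knots with distinct $\lambda$-invariants}\label{subsec:family}

\begin{proof}[Proof of Theorem~\ref{thm:lambda}]
For a knot $J$, put $\lambda(J)=\lambda(A)$, where $A$ is any singular concordance from $K$ to $J$. To see that this is well-defined, fix a singular concordance $B$ from $J$ to $K$. Additivity and Proposition~\ref{prop:loop} give $\lambda(A)=-\lambda(B)$ for every choice of $A$.

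Clearly $\lambda(K)=0$. By Lemmas~\ref{lem:formal} and~\ref{lem:cone}, $\lambda(J)$ is unchanged by concordance and by local knotting. Repeated use of Lemma~\ref{lem:clasp} produces knots $J_k$ with $\lambda(J_k)=2k$ for all $k\in\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
The group $\pi/\Gamma_n$ is countable, so its bar complex is countable, and hence so is the subquotient $\ol C_n$ of its homology. Choose an injection
\[
\iota:\{(n,\alpha): n\geq2,\ 0\neq\alpha\in\ol C_n\}\to\{1,2,3,\dots\}.
\]
Set $K^n_0=K$, and set $K^n_\alpha=J_{\iota(n,\alpha)}$ for $\alpha\neq0$. These knots all represent $x$. We have $\lambda(K)=0$, while the values $\lambda(K^n_\alpha)=2\iota(n,\alpha)$ for $\alpha\neq0$ are nonzero and pairwise distinct. The other three assertions follow.
\end{proof}

\subsection{The size of the family $\{K^n_\alpha\}$}\label{subsec:large}

Besides standard group homology \cite{Brown}, we use two classical theorems. Stallings' theorem \cite{Stallings} states that a homomorphism which is bijective on $H_1$ and surjective on $H_2$ induces isomorphisms on all lower central quotients. The Magnus-Witt theorem \cite[Chapter 5]{MKS} states that the graded Lie ring of the lower central series of a free group is the free Lie ring on the same generators. The use of Stallings' theorem, the spectral sequence for $\pi/\Gamma_n\to G$, and the use of (1) and (2) below follow \cite{Stees25}.

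\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $X=G/\langle x\rangle$, and let $L=\bigoplus_k L_k$ be the free Lie ring on $X$, with its natural $G$-action. The preimage of $K$ in the contractible manifold $\wt M$ is a union of lines indexed by $X$. Their complement has fundamental group $\Gamma$, and by excision it has $H_1=\Z[X]$ and $H_2=0$. Hence $H_1(\Gamma)=L_1$ and $H_2(\Gamma)=0$. The two theorems above and the five-term exact sequence give isomorphisms of $G$-modules
\[
L_n\cong\Gamma_n/\Gamma_{n+1}\cong H_2(\Gamma/\Gamma_n)\qquad(n\geq2).
\]

Consider the spectral sequence of the central extension $L_n\to\Gamma/\Gamma_{n+1}\to\Gamma/\Gamma_n$. The differential $E^2_{2,0}\to E^2_{0,1}$ is the isomorphism just displayed. The differentials respect multiplication by $H_*(L_n)=\Lambda^*L_n$, so $E^2_{2,1}\to E^2_{0,2}$ is onto. Thus $E^3_{2,0}=E^3_{0,2}=0$, and we obtain an exact sequence of $G$-modules
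\begin{equation}\label{eq:orr}
H_3(\Gamma/\Gamma_{n+1})\to H_3(\Gamma/\Gamma_n)\to L_1\otimes L_n\to L_{n+1}\to0.
\end{equation}
The map to $L_{n+1}=H_2(\Gamma/\Gamma_{n+1})$ takes a pair of commuting elements to the class of their torus. By Hopf's formula it is the bracket, up to sign. Call its kernel $D_n$. This description of the cokernel on $H_3$ goes back to Orr \cite{Orr}; see also \cite{GL}.

The Lie ring $L$ is graded by finite multisets $S$ of elements of $X$, so
\[
L_k=\bigoplus_{|S|=k}L_S,\qquad D_n=\bigoplus_{|S|=n+1}D_S.
\]
The summands are free abelian, and $G$ permutes them. The stabilizer $G_S$ has a finite-index subgroup fixing every element of $S$, and that subgroup lies in a conjugate of $\langle x\rangle$. Being torsion-free and virtually cyclic, $G_S$ is trivial or infinite cyclic. Shapiro's lemma gives $H_p(G;L_k)=0$ for all $p\geq2$ and $k\geq1$.

Now consider the spectral sequence of $\Gamma/\Gamma_n\to\pi/\Gamma_n\to G$. The differentials into position $(0,3)$ start from subquotients of $H_2(G;L_n)$, $H_3(G;L_1)$ and $H_4(G)$, all of which vanish. So the coinvariants $H_3(\Gamma/\Gamma_n)_G$ inject into $H_3(\pi/\Gamma_n)$. Taking coinvariants is right exact, so \eqref{eq:orr} yields
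\begin{equation}\label{eq:Cn}
\ol C_n\cong(D_n)_G\cong\bigoplus_{S}(D_S)_{G_S},
\end{equation}
with one summand for each $G$-orbit of multisets of size $n+1$.

Let $S$ consist of $n-1$ copies of $a$ and one each of $b$ and $c$, where $a,b,c\in X$ are distinct. In a multidegree where some letter $w$ occurs once, the brackets $[y_1,[y_2,\dots,[y_j,w]\cdots]]$ form a basis. Indeed, they span by the Jacobi identity, and the only word ending in $w$ in the expansion of such a bracket is $y_1\cdots y_jw$. So $L_{S-a}$, $L_{S-b}$, $L_{S-c}$ and $L_S$ have ranks $n-1$, $1$, $1$ and $n$. It follows that $D_S\cong\Z$, and $(D_S)_{G_S}$ is $\Z$ or $\Z/2$.

Each such $S$ comes from at most six triples $(a,b,c)$, and we claim that the triples fall into infinitely many $G$-orbits. Take $a=\langle x\rangle$, whose stabilizer is $\langle x\rangle$. The claim is clear if $\langle x\rangle$ has infinitely many orbits on $X$. Otherwise, since $X$ is infinite, some $b$ has an infinite orbit, and the triples $(a,b,x^kb)$ with $k\geq1$ are pairwise inequivalent. Therefore \eqref{eq:Cn} has infinitely many nonzero summands, and $\ol C_n$ is infinite.

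Finally, assume (1) and (2). Suppose that a nontrivial element fixes both $\langle x\rangle$ and $h\langle x\rangle$, so that $x^i=hx^jh^{-1}$ with $i\neq0$. Passing to $H_1(M)$ shows that $i=j$. So $h$ lies in the centralizer of $x^i$. This group is cyclic and contains $x$, so it equals $\langle x\rangle$ by primitivity. Hence no nontrivial element of $G$ fixes two points of $X$. If $S$ contains two different elements, $G_S$ is therefore finite, and so trivial. If it does not, then $D_S=0$, since a free Lie ring on one generator vanishes in degree $n\geq2$. Thus every summand of \eqref{eq:Cn} is free abelian.
\end{proof}

\section{Comparison with the $\theta$-invariants}

Theorem~\ref{thm:family} does not prescribe the bijections $\alpha\mapsto K^n_\alpha$, and our knots differ from those of \cite{Stees25}. There the label $\alpha$ records a difference of invariants $\theta_n$, computed using an auxiliary isomorphism of lower central quotients called an $n$-basing. We make no such assertion about our labels.

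One should not expect a label of that kind to be an invariant of the knot in general. Let $M=\Sigma\times S^1$, where $\Sigma$ has genus two, and let $K=\{p\}\times S^1$, so that $X=\pi_1(\Sigma)$. Pushing $p$ around a loop $z$ gives a diffeomorphism of $(M,K)$ which is isotopic to the identity of $M$. It acts on $X$ by right multiplication by $z$. In \eqref{eq:Cn} with $n=2$, it carries the summand of $S=\{1,a,a^2\}$ to that of $z^{-1}Sz$. These summands are different when $z^{-1}az\notin\langle a\rangle$. So the diffeomorphism preserves the isotopy class of every knot but acts nontrivially on $\ol C_2$.

The independence of basing stated in \cite[Corollary 3.3]{Stees25} therefore appears to need a hypothesis on the centralizer of $x$. The proofs above do not use that statement, and Proposition~\ref{prop:loop} accounts for the centralizer in every case.

\end{document}
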